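\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{rem}{Remark}
\newtheorem{exmp}{Example}
\newtheorem{cor}{Corollary}

\newcommand{\F}{{\mathfrak F}}
\newcommand{\I}{{\mathfrak I}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\K}{{\mathfrak K}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title{On automorphisms of the poset of decompositions of a finite set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{06C15, 05E18, 20B25, 81P10}
\keywords{Direct product decomposition, orthomodular poset, Wigner's theorem, inexact subset}

\begin{abstract}
Let $X$ be a set with $n$ elements, where $n$ is a product of at least three primes.
The direct product decompositions of $X$ form an orthomodular poset.
We show that every order automorphism of this poset is induced by a permutation of $X$
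if $n$ is not a power of $2$.
This proves a conjecture of Hannan and Harding, who established the case $n=27$.
For $n=2^{m}\ge 16$ the poset falls into two pieces,
and its automorphism group is the wreath product of the alternating group of $X$
with the group of order $2$.
Both statements are obtained from a description of the bijections
which preserve orthogonality between decompositions of two fixed degrees.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
J. Harding \cite{H1} observed that the direct product decompositions of a set,
a group, a vector space or a similar structure form an orthomodular poset.
For a complex Hilbert space this is the lattice of closed subspaces.
By Uhlhorn's form of Wigner's theorem \cite{U}, in dimension at least $3$
all its automorphisms come from unitary and anti-unitary operators.

For a vector space $V$ we get the poset of pairs of complementary subspaces,
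whose automorphisms were described by P. G. Ovchinnikov \cite{O} and G. Chevalier \cite{C}.
M. Pankov \cite{P} proved that one level of this poset is enough,
provided that it is equipped with its base subsets
(a base subset is formed by the pairs spanned by vectors of one basis).
Namely, if $3\le \dim V<\infty$ and $\dim V\ne 2k$, then a bijection of the $k$-th level
which preserves the family of base subsets comes from a semilinear isomorphism
of $V$ onto $V$ or $V^{*}$.
The present paper deals with the automorphism problem for finite sets.

\subsection{}
Let $X$ be a set with $n>1$ elements.
A {\it decomposition} of $X$ is an ordered pair of partitions of $X$
such that every block of the first partition meets every block of the second in exactly one point.
The blocks of the first partition will be called {\it lines}
and those of the second {\it slices}.
An identification $X=A\times B$ defines the decomposition with
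lines $A\times\{y\}$ and slices $\{x\}\times B$, and all decompositions arise in this way.
The common size of the lines is the {\it degree} of the decomposition.
We write $\F=\F(X)$ for the set of all decompositions
and $\F_{k}=\F_{k}(X)$ for the set of those of degree $k$.

Interchanging the lines and the slices of $\alpha\in\F$,
we obtain the {\it opposite} decomposition $\alpha^{op}$.
We put $\alpha\le\beta$ if there is an identification $X=A\times Q\times C$
such that $\alpha$ is defined by $A\times(Q\times C)$ and $\beta$ by $(A\times Q)\times C$.
With this order and the orthocomplementation $\alpha\mapsto\alpha^{op}$,
the set $\F$ is the orthomodular poset denoted by ${\rm Fact}\,X$ in \cite{HH}.
Its bounds $0$ and $1$ are the decompositions of degrees $1$ and $n$.

Two decompositions $\alpha$ and $\gamma$ are {\it orthogonal} if $\alpha\le\gamma^{op}$.
This means that there is an identification $X=A\times Q\times C$ in which
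the lines and slices of $\alpha$ are
$$A\times\{t\}\times\{z\}\;\mbox{ and }\;\{x\}\times Q\times C,$$
and the lines and slices of $\gamma$ are
$$\{x\}\times\{t\}\times C\;\mbox{ and }\;A\times Q\times\{z\}.$$
Such an identification will be called a {\it coordinate system} for the pair $(\alpha,\gamma)$.

\subsection{}
Every permutation of $X$ induces an automorphism of the orthomodular poset $\F$.
T. Hannan and J. Harding \cite{HH} found the automorphism group
when $n$ has at most two prime factors and when $n=8$
(prime factors are always counted with multiplicity).
In these cases it differs from the symmetric group $\Sym(X)$.
They proved that it coincides with $\Sym(X)$ for $n=27$ and made the following
conjecture \cite[Section 1]{HH}:
{\it the natural homomorphism of $\Sym(X)$ to the automorphism group of $\F$
is an isomorphism whenever $n$ has at least three prime factors greater than $2$}.
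Later Harding \cite{H2} used the case $n=27$ to prove the analogous statement for infinite sets.
As far as we know, no further finite case has been settled.

We determine the automorphism group for all remaining values of $n$.
In particular, {\it the natural homomorphism is an isomorphism if and only if
$n$ has at least three prime factors and is not a power of $2$}.
We do not need to assume that automorphisms preserve the orthocomplementation.

The proofs in \cite{HH} and \cite{H2} pass through the poset of partitions of $X$
into blocks of equal size.
Our argument is independent of them and is based on the method of inexact subsets from \cite{P}.
In that paper a part of a base subset is called inexact if it lies in a second base subset;
the maximal inexact subsets are classified, and the geometry is restored from their intersections.
We replace a base subset by the set of all decompositions of degree $r$
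orthogonal to a given decomposition.
Its largest inexact subsets correspond to $r$-element sets,
and their intersections give a Kneser graph.
This produces a bijection on the lines of each decomposition,
and these bijections can be glued to a permutation of $X$.

\section{Results}

\begin{theorem}\label{t1}
If $n$ has at least three prime factors and is not a power of $2$,
then every order automorphism of $\F$ is induced by a unique permutation of $X$.
\end{theorem}

The exclusion of the powers of $2$ is explained by parity.
The group $\Sym(X)$ is transitive on each $\F_{k}$,
as well as on comparable pairs and on orthogonal pairs of given degrees.
The stabilizer of the decomposition defined by $X=A\times B$ is $\Sym(A)\times\Sym(B)$.
A transposition of $A$ acts on $X$ as a product of $|B|$ transpositions,
and similarly for $B$.
Let $\Alt(X)$ be the alternating group.
Its orbits in $\F\setminus\{0,1\}$ will be called {\it classes}.
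They have the following properties.
\begin{enumerate}
\item[(C1)] Let $k$ be a divisor of $n$ and $1<k<n$.
Then $\F_{k}$ consists of two classes if $k$ and $n/k$ are both even,
and of one class otherwise.
\item[(C2)] If $n\ge 5$, then only the identity fixes all elements of a class.
Indeed, the permutations with this property form a subgroup which is normalized by $\Alt(X)$
and does not contain $\Alt(X)$.
\end{enumerate}

Let $n=2^{m}$ and $m\ge 3$.
We identify $X$ with $\{0,1\}^{m}$ and denote by $\xi_{i}$ the decomposition
defined by $\{0,1\}^{i}\times\{0,1\}^{m-i}$.
Let $\F^{+}$ and $\F^{-}$ be the sets of images of $\xi_{1},\dots,\xi_{m-1}$
under even and odd permutations, respectively.
By (C1), $\F\setminus\{0,1\}$ is the disjoint union of $\F^{+}$ and $\F^{-}$.
Every comparable pair in $\F\setminus\{0,1\}$ is the image of some $(\xi_{i},\xi_{j})$,
so no element of $\F^{+}$ is comparable with an element of $\F^{-}$.
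A transposition of two coordinates is a product of $2^{m-2}$ transpositions of $X$,
hence it is even.
Since $\xi^{op}_{i}$ is obtained from $\xi_{m-i}$ by permuting the coordinates,
the orthocomplementation preserves $\F^{+}$ and $\F^{-}$.

Consequently, any permutations $u_{+},u_{-}$ of the same parity define
an automorphism $[u_{+},u_{-}]$ of the orthomodular poset $\F$
which acts as $u_{+}$ on $\F^{+}$ and as $u_{-}$ on $\F^{-}$.
By (C2), it determines $u_{+}$ and $u_{-}$.
The pairs of even permutations give the group $\Alt(X)\times\Alt(X)$,
and the involution induced by a transposition of $X$ interchanges its factors.
So the automorphisms $[u_{+},u_{-}]$ form the wreath product $\Alt(X)\wr{\mathbb Z}_{2}$.

\begin{theorem}\label{t2}
If $n=2^{m}\ge 16$, then every order automorphism of $\F$ is of the form $[u_{+},u_{-}]$.
Thus the automorphism group of $\F$ is $\Alt(X)\wr{\mathbb Z}_{2}$.
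\end{theorem}

\begin{cor}
The natural homomorphism of $\Sym(X)$ to the automorphism group of the orthomodular poset $\F$
is an isomorphism if and only if $n$ has at least three prime factors and is not a power of $2$.
In particular, the conjecture of Hannan and Harding is true.
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{t1}.
If $n$ is prime, then $\F=\{0,1\}$.
If $n$ has two prime factors, then $\F\setminus\{0,1\}$ is an antichain,
and the orthocomplementation on this antichain gives a non-trivial central automorphism,
whereas $\Sym(X)$ has trivial centre.
If $n=2^{m}\ge 8$, then $[u_{+},u_{-}]$ is not induced by a permutation for $u_{+}\ne u_{-}$.
\end{proof}

Theorems \ref{t1} and \ref{t2} will be deduced from a statement which involves only two levels of $\F$.
Let $n=pqr$, where $p,q,r$ are integers greater than $1$ (not necessarily prime).
Consider the bipartite graph $\Gamma$ whose parts are $\F_{p}$ and $\F_{r}$
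and whose edges are the orthogonal pairs.
For $p=r$ the parts are two disjoint copies of $\F_{p}$.

\begin{theorem}\label{t3}
Suppose that $q\ge 3$ and $f$ is an automorphism of $\Gamma$ which preserves each part.
If $p$ or $r$ is odd, then $\Gamma$ is connected and $f$ is induced by a permutation of $X$.
If $p$ and $r$ are even, then $\Gamma$ has two connected components,
each of them meets each part in one class,
and on each component $f$ is induced by a permutation of $X$.
\end{theorem}

This gives a counterpart of Uhlhorn's theorem and of its extension to Grassmannians
by M. Gy\H{o}ry \cite{G} and P. \v{S}emrl \cite{S}.

\begin{cor}
Let $n=k^{2}q$, where $k\ge 2$ and $q\ge 3$.
If $k$ is odd or $n$ is not divisible by $8$,
then every bijection of $\F_{k}$ preserving orthogonality in both directions
is induced by a permutation of $X$.
\end{cor}

\begin{proof}
We take $p=r=k$ and let the bijection act on both parts of $\Gamma$.
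For odd $k$ Theorem \ref{t3} applies directly.
Otherwise $k/2$ and $q$ are odd.
An orthogonal pair in $\F_{k}$ has a coordinate system $A\times Q\times A$,
and its members are interchanged by the permutation $(x,t,z)\mapsto(z,t,x)$.
This permutation is a product of $qk(k-1)/2$ transpositions, so it is odd.
Hence a component of $\Gamma$ meets the two copies of $\F_{k}$ in different classes,
and the permutation attached to this component induces our bijection on both classes.
\end{proof}

\begin{rem}{\rm
For $n=8$ the poset $\F$ is a horizontal sum of $30$ copies of the poset
of decompositions of the vector space ${\mathbb Z}^{3}_{2}$ \cite[Section 2]{HH}.
So Theorem \ref{t2} fails for $n=8$, and Theorem \ref{t3} fails for $p=q=r=2$.
We do not consider the other graphs $\Gamma$ with $q=2$;
they are not needed for Theorems \ref{t1} and \ref{t2}.
}\end{rem}

\section{Proof of Theorems \ref{t1}--\ref{t3}}
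From now on $n=pqr$ with $p,r\ge 2$ and $q\ge 3$,
and $f$ is an automorphism of $\Gamma$ which preserves each part.

We will constantly use the following elementary correspondence (see \cite[Section 4]{H2}).
Let $\alpha$ be defined by $X=A\times B$.
A decomposition of $A$ with lines $L$ and slices $T$ gives the decomposition of $X$
with lines $L\times\{y\}$ and slices $T\times B$.
This is a degree preserving isomorphism of $\F(A)$ onto the interval $[0,\alpha]$.
In particular, the atoms of $\F$ are the decompositions of prime degree.
In the same way, the decompositions orthogonal to $\alpha$ are identified with
the decompositions of $B$, the set of lines of $\alpha$:
a line $L\subset B$ gives the lines $\{x\}\times L$,
and a slice $T\subset B$ gives the slice $A\times T$.

\subsection{Main idea of the proof}
All three theorems rest on the following fact, whose proof occupies
Subsections \ref{s-inexact}--\ref{s-glue}.

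\begin{lemma}\label{l-main}
On every connected component of $\Gamma$ the mapping $f$ is induced by a permutation of $X$.
\end{lemma}

To obtain Theorem \ref{t3} it remains to find the components.
Let $(\alpha,\gamma)\in\F_{p}\times\F_{r}$ be an edge with a coordinate system $A\times Q\times C$.
The group $\Sym(X)$ is transitive on the edges, and therefore on the components.
The stabilizer $H$ of the component of $\alpha$ and $\gamma$ contains the stabilizers of these vertices.
In particular, it contains $1_{A}\times\Sym(Q\times C)$ and $\Sym(A\times Q)\times 1_{C}$.

Take distinct $t_{1},t_{2},t_{3}\in Q$ and arbitrary $x_{1},x_{2}\in A$, $z_{1},z_{2}\in C$.
Consider the two elements of $H$ given by the transposition of $(t_{1},z_{1})$ and $(t_{2},z_{2})$
and by the transposition of $(x_{1},t_{1})$ and $(x_{2},t_{3})$.
Their supports in $X$ have exactly one common point, so their commutator is a $3$-cycle on
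$$(x_{1},t_{1},z_{1}),\;\;(x_{1},t_{2},z_{2}),\;\;(x_{2},t_{3},z_{1}).$$
These triples form a connected hypergraph on $X$, and hence the $3$-cycles generate $\Alt(X)$.
If $p$ or $r$ is odd, then $H$ also contains an odd permutation and $\Gamma$ is connected.
If both are even, then each part consists of two classes by (C1).
Every edge has the form $(u(\alpha),u(\gamma))$, and the parity of $u$ determines
the classes of both its ends.
So there are exactly two components, as described in Theorem \ref{t3}.

Now let $n\ne 8$ have at least three prime factors and let $F$ be an order automorphism of $\F$.
Then $F^{*}(\xi):=F(\xi^{op})^{op}$ is also an order automorphism.

\begin{lemma}\label{l-degree}
Every order automorphism of $\F$ preserves the degrees of atoms.
\end{lemma}

\begin{proof}
Let $Y$ be a finite set and $|Y|=\ell_{1}\cdots\ell_{s}$ with primes $\ell_{i}$.
The poset $\F(Y)$ has $|Y|!/(\ell_{1}!\cdots\ell_{s}!)$ maximal chains with degrees
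$1,\ell_{1},\ell_{1}\ell_{2},\dots$; this follows by induction from the formula
$|\F_{k}(Y)|=|Y|!/(k!\,(|Y|/k)!)$.

Let $e_{\ell}$ be the exponent of a prime $\ell$ in $n$ and let $N=\sum e_{\ell}$.
If $\alpha$ is an atom of degree $\ell$, then $[\alpha,1]$ is anti-isomorphic to $\F(Y)$ with $|Y|=n/\ell$.
Summing over the orderings of the prime factors of $n/\ell$,
we see that the number of maximal chains through $\alpha$ is
$$\chi(\ell)=c\,(n/\ell)!\,\ell!\,e_{\ell},\;\mbox{ where }\;
c=\frac{(N-1)!}{\prod_{\lambda}e_{\lambda}!\,(\lambda!)^{e_{\lambda}}}$$
and $\lambda$ runs over the prime divisors of $n$.
Let $\ell<\ell'$ be prime divisors of $n$ and $n=\ell\ell'k$. Then $k\ge 2$ and
$$\frac{\chi(\ell)}{\chi(\ell')}=
\frac{(\ell'k)!}{(\ell k)!}\cdot\frac{\ell!}{\ell'!}\cdot\frac{e_{\ell}}{e_{\ell'}}.$$
The product $(\ell k+1)\cdots(\ell'k)$ contains the distinct factors
$\ell k+1$ and $(\ell+1)k,(\ell+2)k,\dots,\ell'k$, so it exceeds $k\,\ell'!/\ell!$.
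Also, $k\ge (\ell')^{e_{\ell'}-1}\ge e_{\ell'}$.
Thus $\chi(\ell)>\chi(\ell')$, and the degree of an atom is determined by the order.
\end{proof}

We choose $p$ and $r$ to be the two smallest prime factors of $n$.
Then $q=n/(pr)\ge 3$, because $n\ne 8$.
By Lemma \ref{l-degree}, $F$ preserves $\F_{p}$ and $F^{*}$ preserves $\F_{r}$.
We have $\alpha\le\gamma^{op}$ if and only if $F(\alpha)\le F^{*}(\gamma)^{op}$,
so these two restrictions form an automorphism of $\Gamma$.
Theorem \ref{t3} shows that $F$ is induced by a permutation on every class contained in $\F_{p}$.

We say that two classes are {\it linked} if an element of one is comparable with an element of the other.
The next lemma recovers a decomposition from smaller ones,
as is done for infinite sets in \cite[Section 4]{H2}.

\begin{lemma}\label{l-link}
If $F$ is induced by a permutation $u$ on a class $\K$,
then it is induced by $u$ on every class linked with $\K$.
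\end{lemma}

\begin{proof}
We may assume that $u$ is the identity.
Passing to $F^{*}$ and the opposite classes if necessary, we may also assume that
every element of the second class lies above an element of $\K$.
For $\xi\in\F$ let $\K(\xi)$ be the set of all $\eta\in\K$ with $\eta\le\xi$.
Since $F$ fixes $\K$ pointwise, $\K(F(\xi))=\K(\xi)$.
So it is enough to check that $\xi$ is determined by $\K(\xi)$ whenever this set is non-empty.

We claim that two points lie on a common line of $\xi$ if and only if
they lie on a common line of some $\eta\in\K(\xi)$,
and that they lie in a common slice of $\xi$ if and only if
they lie in a common slice of every $\eta\in\K(\xi)$.
This is obvious if $\xi\in\K$.
Otherwise $\xi$ is defined by $X=A\times B$ with $|A|\ge 4$,
and $\K(\xi)$ is a non-empty $\Alt(A)$-invariant set of decompositions of $A$ of degree greater than $1$.
The group $\Alt(A)$ is $2$-transitive.
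Hence any two distinct points of $A$ lie on a common line, and so in different slices,
of one of these decompositions.
The claim follows.
\end{proof}

If one of two divisors $k,k'$ of $n$ divides the other,
then every element of $\F_{k}$ is comparable with some element of $\F_{k'}$.
The divisors of $n$ distinct from $1$ and $n$ form a connected graph under divisibility,
since the product of two distinct prime divisors is less than $n$.
If $n$ has an odd prime divisor $\ell$, then $\F_{\ell}$ is a single class by (C1),
and every class is joined to it by a sequence of linked classes.
Lemma \ref{l-link} and (C2) now give Theorem \ref{t1}.

If $n=2^{m}$, then any two classes in $\F^{+}$ are linked, and one of them lies in $\F_{p}=\F_{2}$.
The same holds for $\F^{-}$.
Therefore $F$ is induced by a permutation $u_{+}$ on $\F^{+}$ and by a permutation $u_{-}$ on $\F^{-}$.
Since $F$ is bijective, $u_{+}$ and $u_{-}$ have the same parity.
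This gives Theorem \ref{t2}.

\subsection{Inexact subsets}\label{s-inexact}
We return to arbitrary $p,r\ge 2$ and $q\ge 3$.
The set of neighbours of a vertex $\alpha$ of $\Gamma$ will be denoted by $\alpha^{\perp}$.
Let $\alpha\in\F_{p}$ be defined by $X=A\times B$.
Then $\alpha^{\perp}$ is identified with $\F_{r}(B)$,
and each of its elements has $q$ lines with $r$ points.
If $L$ and $L'$ are lines of $\gamma\in\F_{r}(B)$, then the {\it projection} of $L$ onto $L'$
sends every point of $L$ to the point of $L'$ lying in the same slice.
A decomposition is determined by its lines and the projections between them.

For $\beta\in\F_{p}\setminus\{\alpha\}$ we put
$$\I(\beta):=\alpha^{\perp}\cap\beta^{\perp}.$$
By analogy with \cite{P}, a subset of $\alpha^{\perp}$ is called {\it inexact}
if it is contained in some $\I(\beta)$.
For $S\subset B$ let $\M(S)$ be the set of all $\gamma\in\alpha^{\perp}$
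such that $S$ is a union of lines of $\gamma$.
Clearly, $\M(S)=\M(B\setminus S)$.

\begin{exmp}\label{e-twist}{\rm
A mapping $\pi:B\to\Sym(A)$, $y\mapsto\pi_{y}$, defines the permutation
$\hat{\pi}(x,y)=(\pi_{y}(x),y)$ of $X$.
The decompositions which have the same lines as $\alpha$ are exactly the $\hat{\pi}(\alpha)$,
and $\hat{\pi}(\alpha)=\alpha$ if and only if $\pi$ is constant.

An element $\gamma\in\alpha^{\perp}$ is orthogonal to $\hat{\pi}(\alpha)$ if and only if
$\pi$ is constant on every line of $\gamma$.
Indeed, if the latter condition holds, then $\hat{\pi}$ fixes $\gamma$.
Conversely, orthogonality implies that every line $\{x\}\times L$ of $\gamma$
lies in a slice of $\hat{\pi}(\alpha)$,
which means that $\pi^{-1}_{y}(x)$ does not depend on $y\in L$.

Let $S$ be a non-empty proper subset of $B$.
If $\pi$ takes one value on $S$ and another value on $B\setminus S$,
then $\beta=\hat{\pi}(\alpha)$ is said to be a {\it twist} of $\alpha$ along $S$.
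In this case $\I(\beta)=\M(S)$.
}\end{exmp}

\begin{exmp}\label{e-shear}{\rm
Fix $x_{0}\in A$ and a non-identity permutation $\sigma$ of $B$.
Let $\tilde{\sigma}$ act as $\sigma$ on $\{x_{0}\}\times B$ and fix all other points of $X$.
The decomposition $\beta=\tilde{\sigma}(\alpha)$ will be called a {\it $\sigma$-shear} of $\alpha$.
It has the same slices as $\alpha$, but not the same lines.
If $\sigma$ preserves every slice of $\gamma\in\alpha^{\perp}$ and permutes its lines,
then $\tilde{\sigma}$ fixes $\gamma$, and hence $\gamma\in\I(\beta)$.
}\end{exmp}

\begin{lemma}\label{l-theta}
Suppose that $\beta\in\F_{p}$ does not have the same lines as $\alpha$.
Then there are a non-empty set $D\subset B$ and an injection $\theta:D\to B$ with the following property:
if $\gamma\in\I(\beta)$ and a line $L$ of $\gamma$ meets $D$, then $L\subset D$ and
$\theta|_{L}$ is the projection of $L$ onto another line of $\gamma$.
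For a $\sigma$-shear one can take the restriction of $\sigma$ to its support.
\end{lemma}

\begin{proof}
Some line of $\beta$ contains points $(x,y_{0})$ and $(x',y'_{0})$ with $y_{0}\ne y'_{0}$.
Let $\Sigma$ and $\Sigma'$ be the slices of $\beta$ through these points,
and let $\tau:\Sigma\to\Sigma'$ be the bijection which moves points along the lines of $\beta$.
Define $D$ as the set of all $y\in B$ such that $(x,y)\in\Sigma$ and
$\tau(x,y)=(x',y')$ for some $y'\ne y$, and put $\theta(y):=y'$.
Then $y_{0}\in D$ and $\theta$ is injective.

Let $\gamma\in\I(\beta)$ and $y\in D$.
Denote by $L$ and $L'$ the lines of $\gamma$ in $B$ through $y$ and $\theta(y)$.
In a coordinate system for $(\beta,\gamma)$ the mapping $\tau$ changes only the first coordinate.
Hence the line $\{x\}\times L$ lies in $\Sigma$, and $\tau$ maps it onto the line $\{x'\}\times L'$,
keeping each point in its slice of $\gamma$.
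Therefore
$$\tau(x,z)=(x',\varphi(z))\;\mbox{ for all }\;z\in L,$$
where $\varphi$ is the projection of $L$ onto $L'$.
Since $\varphi(y)\ne y$, the lines $L$ and $L'$ are distinct.
So $\varphi$ has no fixed points, $L\subset D$ and $\theta|_{L}=\varphi$.

For a $\sigma$-shear we choose $x\ne x_{0}$ and $x'=x_{0}$.
Then $\tau(x,y)=(x_{0},\sigma(y))$ for all $y\in B$.
\end{proof}

\begin{lemma}\label{l-max}
The inexact subsets of $\alpha^{\perp}$ which have the greatest cardinality
are precisely the sets $\M(S)$ with $|S|=r$.
\end{lemma}

\begin{proof}
Put $c_{i}:=(ir)!/i!$, so that a set with $ir$ points has $c_{i}/r!$ decompositions of degree $r$
if $i\ge 1$.
The set $\M(S)$ is empty unless $r$ divides $|S|$.
Let $|S|=ir$ and $0<i<q$.
An element of $\M(S)$ is given by decompositions of $S$ and $B\setminus S$
together with a bijection between their sets of slices. Hence
$$|\M(S)|=c_{i}c_{q-i}/r!.$$
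The ratio
$$c_{i+1}/c_{i}=r(ir+1)\cdots(ir+r-1)$$
strictly increases with $i$.
It follows that $|\M(S)|\le c_{q-1}$, with equality exactly for $i=1$ and $i=q-1$.
All these sets are inexact by Example \ref{e-twist}.

Suppose that $\beta=\hat{\pi}(\alpha)\ne\alpha$ and $S$ is a non-empty fibre of $\pi$.
Then $S\ne B$ and $\I(\beta)\subset\M(S)$.
So $|\I(\beta)|\le c_{q-1}$, and equality implies that $\I(\beta)=\M(S)$,
where $S$ or its complement has $r$ points.

Now suppose that $\beta$ does not have the same lines as $\alpha$.
We apply Lemma \ref{l-theta} and fix $y\in D$.
For $\gamma\in\I(\beta)$ the line $L$ through $y$ does not contain $\theta(y)$,
so there are at most $\binom{qr-2}{r-1}$ possibilities for it.
This line determines the line $\theta(L)$ and the projection of $L$ onto $\theta(L)$.
The other $q-2$ lines and their projections onto $L$ can be chosen in at most $c_{q-2}$ ways.
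Writing $b=(q-1)r$, we obtain
$$\frac{|\I(\beta)|}{c_{q-1}}\le
\frac{\binom{b+r-2}{r-1}}{r(b-r+1)\cdots(b-1)}=
\frac{q-1}{(q-2)r+1}\prod^{r-2}_{j=1}\frac{b+j}{(j+1)(b-j)}.$$
The first factor is less than $1$, since $q\ge 3$ and $r\ge 2$.
The inequality $b+j\le(j+1)(b-j)$ is equivalent to $j+2\le b$,
so the remaining factors do not exceed $1$.
Thus $|\I(\beta)|<c_{q-1}$.
\end{proof}

\begin{rem}\label{r-kneser}{\rm
Let $S$ and $T$ be distinct $r$-element subsets of $B$.
Then $\M(S)$ meets $\M(T)$ if and only if $S\cap T=\emptyset$.
Also, $\M(S)\ne\M(T)$: since $B\setminus S$ has at least $2r$ points,
there is a decomposition which has the line $S$ but not the line $T$.
}\end{rem}

\subsection{Restriction of $f$ to the neighbours of a vertex}

\begin{lemma}\label{l-local}
For every vertex $\alpha$ of $\Gamma$ there is a bijection $f_{\alpha}$
of the set of lines of $\alpha$ onto the set of lines of $f(\alpha)$
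which induces the restriction of $f$ to $\alpha^{\perp}$.
\end{lemma}

\begin{proof}
The hypotheses are symmetric in $p$ and $r$, so we may assume that $\alpha\in\F_{p}$.
Let $B$ and $B'$ be the sets of lines of $\alpha$ and $f(\alpha)$.
The mapping $f$ gives a one-to-one correspondence between the inexact subsets of
$\alpha^{\perp}$ and those of $f(\alpha)^{\perp}$.
By Lemma \ref{l-max} and Remark \ref{r-kneser}, there is a bijection $S\mapsto S'$
between the $r$-element subsets of $B$ and $B'$ such that $f(\M(S))=\M(S')$,
and it preserves disjointness in both directions.

For $v>2r$, every automorphism of the Kneser graph on the $r$-element subsets of a $v$-element set
is induced by a permutation of this set \cite[Section 7.8]{GR}.
Since $|B|=qr>2r$, the mapping $S\mapsto S'$ is induced by a bijection $f_{\alpha}:B\to B'$.
We compose $f$ with a permutation of $X$ which sends $f(\alpha)$ to $\alpha$
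and acts on the lines as $f^{-1}_{\alpha}$.
After this $f(\alpha)=\alpha$, and $\gamma$ and $f(\gamma)$ have the same lines
for every $\gamma\in\alpha^{\perp}$.
It remains to prove that they have the same projections.

Let $L_{1}$ and $L_{2}$ be distinct lines of $\gamma\in\F_{r}(B)$ and $U=L_{1}\cup L_{2}$.
Let $\sigma$ be the involution which interchanges $L_{1}$ and $L_{2}$ by the projections of $\gamma$
and fixes the other points of $B$.
Take a $\sigma$-shear $\beta$ of $\alpha$; then $\gamma\in\I(\beta)$.
Denote by $\Lambda$ the set of all partitions of $B$ into $r$-element blocks
in which $U$ is the union of two blocks interchanged by $\sigma$.
By Lemma \ref{l-theta}, the lines of every element of $\I(\beta)$ form a member of $\Lambda$.
Conversely, every member of $\Lambda$ is the set of lines of a decomposition with $\sigma$-invariant slices,
and this decomposition belongs to $\I(\beta)$ by Example \ref{e-shear}.

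Put $\beta':=f(\beta)$.
Then $f(\gamma)\in\I(\beta')=f(\I(\beta))$, and $\Lambda$ is also the set of partitions
formed by the lines of the elements of $\I(\beta')$.
Since $r\ge 2$, the set $\Lambda$ has the following properties.
\begin{enumerate}
\item[(i)] Two distinct points lie in a common block of some member of $\Lambda$ if and only if
they both lie outside $U$, or they both lie in $U$ and are not interchanged by $\sigma$.
\item[(ii)] For every point of $U$ there are two members of $\Lambda$ which coincide outside $U$
and have different blocks through this point.
\end{enumerate}

Assume that $\beta'=\hat{\pi}(\alpha)$ for some $\pi$.
Then $\pi$ is constant on all blocks of all members of $\Lambda$.
As $|U|\ge 4$, it is constant on $U$ by (i).
Example \ref{e-twist} now shows that every $r$-element subset of $U$ is a line
of some element of $\I(\beta')$.
This contradicts (i).

So Lemma \ref{l-theta} can be applied to $\beta'$; let $\theta:D\to B$ be the resulting injection.
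Take $y\in D$.
In every member of $\Lambda$ the blocks of $y$ and $\theta(y)$ are distinct,
and $\theta$ maps the first onto the second.
If exactly one of the points $y,\theta(y)$ belongs to $U$, then (ii) gives
either one block with two different images or two different blocks with the same image,
which is impossible.
Hence $y\in U$ and $\theta(y)=\sigma(y)$ by (i).

Thus $D$ is a non-empty union of lines of $f(\gamma)$ contained in $U$,
and $\theta=\sigma|_{D}$.
It contains $L_{1}$ or $L_{2}$, so the projections of $f(\gamma)$ between these lines are given by $\sigma$.
Since $L_{1}$ and $L_{2}$ were arbitrary, $f(\gamma)=\gamma$.
\end{proof}

\subsection{Proof of Lemma \ref{l-main}}\label{s-glue}
We fix a bijection $f_{\alpha}$ as in Lemma \ref{l-local} for each vertex of $\Gamma$.

\begin{lemma}\label{l-edge}
For every edge $(\alpha,\gamma)\in\F_{p}\times\F_{r}$ there is a unique permutation $u(\alpha,\gamma)$ of $X$
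which sends $\alpha$ to $f(\alpha)$ and $\gamma$ to $f(\gamma)$
and acts on their lines as $f_{\alpha}$ and $f_{\gamma}$.
It coincides with $f$ on $\alpha^{\perp}$ and on $\gamma^{\perp}$.
\end{lemma}

\begin{proof}
Uniqueness holds because every point is the intersection of a line of $\alpha$ and a line of $\gamma$.
The last assertion follows from Lemma \ref{l-local}.

Let $A\times Q\times C$ and $A'\times Q'\times C'$ be coordinate systems for
$(\alpha,\gamma)$ and $(f(\alpha),f(\gamma))$.
The bijection $f_{\alpha}:Q\times C\to Q'\times C'$ sends the decomposition $\gamma$ to $f(\gamma)$,
so it is a product of bijections of the factors. The same applies to $f_{\gamma}$, and we can write
$$f_{\alpha}=g_{Q}\times g_{C}\;\mbox{ and }\;f_{\gamma}=h_{A}\times h_{Q}.$$
It suffices to show that $g_{Q}=h_{Q}$, for then $h_{A}\times g_{Q}\times g_{C}$ is as required.

Take $t\in Q$ and a twist $\beta$ of $\alpha$ along $\{t\}\times C$.
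Then $\beta\in\gamma^{\perp}$.
As a decomposition of $A\times Q$, it is obtained from $\alpha$
by permuting the points of the line $A\times\{t\}$.
Applying $f_{\gamma}$, we see that $f(\beta)$ is a twist of $f(\alpha)$ along $\{h_{Q}(t)\}\times C'$.
By Example \ref{e-twist},
$$\M(\{h_{Q}(t)\}\times C')=f(\alpha)^{\perp}\cap f(\beta)^{\perp}=
f(\M(\{t\}\times C))=\M(\{g_{Q}(t)\}\times C').$$
Remark \ref{r-kneser} gives $h_{Q}(t)=g_{Q}(t)$.
\end{proof}

\begin{lemma}\label{l-indep}
We have $u(\alpha,\gamma)=u(\alpha,\gamma')$ for all $\alpha\in\F_{p}$ and $\gamma,\gamma'\in\alpha^{\perp}$.
\end{lemma}

\begin{proof}
Let $A\times Q\times C$ be a coordinate system for $(\alpha,\gamma)$ and $B=Q\times C$.
We say that $s\in\Sym(B)$ is a {\it move} for $\gamma$ if it is of one of the following types:
\begin{enumerate}
\item[(a)] a transposition of two points of a line $\{t\}\times C$;
\item[(b)] a $3$-cycle on three points of a slice $Q\times\{z_{0}\}$.
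\end{enumerate}
Conjugating moves of type (a) by moves of type (b), we obtain a transposition joining any two given lines.
Hence the moves generate $\Sym(B)$, which is transitive on $\alpha^{\perp}$.
If $s$ is a move for $\gamma$ and $v\in\Sym(B)$, then $vsv^{-1}$ is a move for $v(\gamma)$
and sends $v(\gamma)$ to $vs(\gamma)$.
So any two elements of $\alpha^{\perp}$ are joined by a sequence of moves,
and we may assume that $\gamma'=s(\gamma)$ for a move $s$.

The permutation $\delta:=u(\alpha,\gamma)^{-1}u(\alpha,\gamma')$ fixes $\alpha$ and each of its lines.
Therefore $\delta=d\times 1_{B}$ for some $d\in\Sym(A)$.
By Lemma \ref{l-edge}, $\delta$ fixes every $\beta\in\F_{p}$ which is orthogonal to both $\gamma$ and $\gamma'$.
Such decompositions can be constructed as follows.
Suppose that $w\in\Sym(A\times Q)$ and $w\times 1_{C}$ commutes with $1_{A}\times s$.
Then $w\times 1_{C}$ fixes both $\gamma$ and $\gamma'$, so the image $\beta$ of $\alpha$
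under this permutation is orthogonal to them.
As a decomposition of $A\times Q$, it has the lines $w(A\times\{t'\})$ and the slices $w(\{x\}\times Q)$,
and it must be preserved by $d\times 1_{Q}$.

Assume that $d(x_{0})=x_{1}\ne x_{0}$.

In case (a) we choose distinct $t_{1},t_{2}\in Q\setminus\{t\}$
and let $w$ be the transposition of $(x_{0},t_{1})$ and $(x_{1},t_{2})$.
The supports of $w\times 1_{C}$ and $1_{A}\times s$ are disjoint, so these permutations commute.
The points $(x_{0},t)$ and $(x_{0},t_{2})$ both belong to the slice $w(\{x_{0}\}\times Q)$.
Their images $(x_{1},t)$ and $(x_{1},t_{2})$ belong to the distinct slices
$w(\{x_{1}\}\times Q)$ and $w(\{x_{0}\}\times Q)$, a contradiction.

In case (b) the move $s$ acts on $Q\times\{z_{0}\}$ as a $3$-cycle $\rho\in\Sym(Q)$.
Let $w$ act as $\rho$ on $\{x_{0}\}\times Q$ and fix all other points.
On every set $\{x\}\times Q\times\{z\}$ both $w\times 1_{C}$ and $1_{A}\times s$ act as powers of $\rho$,
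so they commute.
Take $t\in Q$ which is not fixed by $\rho$.
The points $(x_{0},\rho(t))$ and $(x_{1},t)$ lie on the line $w(A\times\{t\})$.
Their images are $(x_{1},\rho(t))$ and $(d(x_{1}),t)$.
The line through the first image is $w(A\times\{\rho(t)\})$,
and the second coordinate of each of its points is $\rho(t)$ or $\rho^{2}(t)$.
So it does not contain the second image, a contradiction again.

Hence $d$ is the identity.
\end{proof}

Interchanging $p$ and $r$ in Lemma \ref{l-indep}, we find that $u(\alpha,\gamma)$
is also unchanged when $\alpha$ is replaced by another element of $\gamma^{\perp}$.
Thus any two edges of $\Gamma$ with a common vertex give the same permutation.
All edges of a connected component therefore give one permutation of $X$,
and by Lemma \ref{l-edge} it coincides with $f$ on every vertex of this component.
This completes the proof of Lemma \ref{l-main}.

\end{document}
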